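\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[margin=2.6cm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textup{(\arabic*)},leftmargin=25pt}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\renewcommand{\mod}{\operatorname{\mathsf{mod}}}
\newcommand{\proj}{\operatorname{\mathsf{proj}}}
\newcommand{\inj}{\operatorname{\mathsf{inj}}}
\newcommand{\grmod}{\operatorname{\mathsf{grmod}}}
\newcommand{\grproj}{\operatorname{\mathsf{grproj}}}
\newcommand{\GrMod}{\operatorname{\mathsf{GrMod}}}
\newcommand{\qgr}{\operatorname{\mathsf{qgr}}}
\newcommand{\thick}{\operatorname{\mathsf{thick}}}
\newcommand{\CM}{\mathsf{CM}^{\mathbb Z}}
\newcommand{\uCM}{\underline{\mathsf{CM}}^{\mathbb Z}}
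\newcommand{\D}{\mathsf D}
\newcommand{\K}{\mathsf K}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\uHom}{\underline{Hom}}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GrAut}{GrAut}
\DeclareMathOperator{\gldim}{gldim}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Trivial extensions via the Koszul complex]{Trivial extensions of Koszul algebras\\ via the Koszul complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ueyama proved that, for a Koszul Artin-Schelter regular algebra $S$ with a graded automorphism $\sigma$, the stable category of graded maximal Cohen-Macaulay modules over $S\ltimes S_\sigma(-1)$ is the bounded derived category of a finite-dimensional algebra, Koszul dual to a Zhang twist of $S$. We give a short direct proof. The equivalence is written down by one formula, and the only input from Koszul theory is the exactness of the Koszul complex. The equivalence exists for every right noetherian Koszul algebra of finite global dimension. We also shorten the proof of Ueyama's criterion for two such stable categories to be equivalent.
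\end{abstract}

\maketitle

\section{Introduction}

The stable category $\uCM(A)$ of graded maximal Cohen-Macaulay modules is a basic invariant of a graded Gorenstein algebra $A$ \cite{Bu}. When $A$ is a commutative or noncommutative quadric hypersurface, Koszul duality describes it in terms of a finite-dimensional algebra \cite{BEH,SV}. Ueyama recently obtained such a description for trivial extensions of Koszul Artin-Schelter (AS) regular algebras, which need not be connected.

\begin{thm}[{\cite[Theorem 1.1]{Ue}}; Theorem \ref{t.main}]\label{i.main}
Suppose that $S$ is an $\NN$-graded Koszul AS-regular algebra of dimension $d$ and that $\sigma\in\GrAut(S)$. Put $L=S_\sigma(-1)$ and $\La=((S^{\sigma^{-1}})^!)^{\op}$. There is a triangle equivalence
\[
\uCM(S\ltimes L)\xrightarrow{\ \sim\ }\D^b(\mod\La)
\]
which carries $\thick(\Omega^d(S\ltimes L)_0(d))$ onto $\K^b(\proj\La)$.
\end{thm}

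The proof in \cite{Ue} begins with a Zhang twist, which replaces $S\ltimes L$ by $A=B[x]/(x^2)$ with $B=S^{\sigma^{-1}}$. It then establishes a duality between $\uCM(A)$ and $\D^b(\qgr A^!)$. This uses derived Koszul duality, local duality, a bound on Castelnuovo-Mumford regularity, and Buchweitz's equivalence. Finally, $\qgr A^!$ is computed by localizing $A^!$, and a second duality restores the variance.

The purpose of this paper is to give a simpler proof. We keep the Zhang twist and replace all the later steps by the following statement, in which $\al$ runs over the arrows of the quiver of $B$.

\begin{thm}[Theorem \ref{t.bgg}]\label{i.bgg}
Let $B$ be a right noetherian Koszul algebra with $\gldim B\le d$, let $\La=(B^!)^{\op}$, and let $A=B[x]/(x^2)$ with $\deg x=1$. Then the formulas
\[
\Psi(M)^i=\Hom_{B_0}(\La,M_i),\qquad
(\partial f)(a)=\sum_\al f(a\al^*)\al+(-1)^if(a)x
\]
define a triangle equivalence $\Psi:\uCM(A)\to\D^b(\mod\La)$ with $\Psi(B)\cong\La_0$ and $\Psi(\Omega^dA_0(d))\cong D\La$.
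\end{thm}

The idea is to dualize only $B$ and to treat $x$ as a differential. The complex $\Psi(B)$ is the Koszul complex, so it is an injective resolution of $\La_0$. Morphisms from $B$ to $M$ and morphisms from $\La_0$ to $\Psi(M)$ are both given by the cohomology of $x$ acting on $M$. Since $B$ and $\La_0$ generate the two categories, $\Psi$ is an equivalence. AS-regularity is needed only afterwards, to see that $\La$ is self-injective. The proof of Theorem \ref{i.main} thus rests on the exactness of the Koszul complex, Zhang's twisting construction, and standard facts about Frobenius categories. It uses no result of \cite{Ue} and no derived equivalence from the literature. (We do not reprove the duality \cite[Theorem 1.2]{Ue}, which applies to other algebras as well.)

The ingredients have a history. Maximal Cohen-Macaulay modules over dual numbers were studied as differential modules by Ringel and Zhang \cite{RiZ} and by Wei \cite{We}. The formula for $\Psi$ is that of the Koszul functor of \cite{BGG} and \cite[Section 2.12]{BGS}, in the version relating dg modules to complexes of ungraded modules; see Fl{\o}ystad \cite{Fl}. Equivalences of this shape are familiar in dg Koszul duality: see \cite[Section 10]{Ke} for the general theory, \cite{ABIM,BIK} for exterior algebras, and \cite{CY} for algebras with radical square zero. Bouhada \cite{Bo} describes $\D^b(\mod\La)$ by means of a dg orbit category. Checking an equivalence on generators goes back to Beilinson \cite{Be}. Our contribution is to apply this functor directly to $\uCM(A)$, where the verification takes a few lines and needs neither dg Morita theory nor a formality argument.

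We also give a short proof of Ueyama's classification in the connected case. It avoids the theorem of Rouquier and Zimmermann \cite{RZ} on derived equivalences of local algebras, which is used in \cite{Ue}.

\begin{thm}[{\cite[Theorem 1.3]{Ue}}; Theorem \ref{t.iso}]\label{i.iso}
For connected graded Koszul AS-regular algebras $S,R$ with graded automorphisms $\sigma,\tau$, the categories $\uCM(S\ltimes S_\sigma(-1))$ and $\uCM(R\ltimes R_\tau(-1))$ are triangle equivalent exactly when the graded algebras $S^{\sigma^{-1}}$ and $R^{\tau^{-1}}$ are isomorphic. In that case $\GrMod S\simeq\GrMod R$.
\end{thm}

Section 2 recalls the definitions and the standard facts that we use. Section 3 proves Theorem \ref{i.bgg}, and Section 4 carries out the Zhang twist. Theorems \ref{i.main} and \ref{i.iso} are deduced in Section 5, and two examples are given in Section 6.

\section{Preliminaries}

We work over an arbitrary field $k$ and put $D=\Hom_k(-,k)$. Modules are right modules unless we say otherwise, and functors are $k$-linear. For a finite-dimensional algebra $\La$, the categories $\mod\La$, $\proj\La$ and $\inj\La$ consist of finite-dimensional ungraded modules. We identify $\D^b(\mod\La)$ with the full subcategory of $\K^+(\inj\La)$ formed by the complexes with bounded cohomology. The smallest thick subcategory containing an object $X$ is written $\thick(X)$.

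\subsection{Graded modules}
For an $\NN$-graded algebra $C$, we write $\GrMod C$ for the category of graded modules and degree-preserving maps. Its subcategories of finitely generated modules and of finitely generated projective modules are $\grmod C$ and $\grproj C$. We set $M(j)_i=M_{i+j}$ and $\Ext^i_C(M,N)=\bigoplus_j\Ext^i_{\GrMod C}(M,N(j))$. By $\gldim C$ we mean the global dimension of $\GrMod C$, and $\Omega$ denotes the syzygy in $\GrMod C$.

For $\tau\in\GrAut(C)$, the \emph{Zhang twist} $C^\tau$ is the graded space $C$ with the product $a*b=a\tau^i(b)$ for $a\in C_i$. The same formula makes any $M\in\GrMod C$ into a graded $C^\tau$-module $M^\tau$. By \cite[Theorem 3.1]{Zh}, the functor
\begin{equation}\label{e.zhang}
(-)^\tau:\GrMod C\to\GrMod C^\tau
\end{equation}
is an equivalence, and by \cite[Proposition 5.1]{Zh}, $C^\tau$ is right noetherian if $C$ is. The map $\tau^j$ gives isomorphisms
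\begin{equation}\label{e.shift}
C(j)^\tau\cong C^\tau(j),\qquad C_0(j)^\tau\cong (C^\tau)_0(j)\qquad(j\in\ZZ).
\end{equation}

\subsection{Koszul algebras and AS-regular algebras}
The definitions are those of \cite{Ue}. A locally finite $\NN$-graded algebra $B$ with $B_0\cong k\times\dots\times k$ is \emph{Koszul} if the module $B_0$ has a graded projective resolution whose $q$-th term is generated in degree $q$ for all $q$. A noetherian $\NN$-graded algebra $S$ with $S_0\cong k\times\dots\times k$ is \emph{AS-regular of dimension $d$} if it has global dimension $d$ and $\RHom_S(-,S)[d]$ induces a bijection between the isomorphism classes of graded simple right modules and those of graded simple left modules.

A Koszul algebra is quadratic, so we can write $B=kQ/(I)$, where $Q$ is a finite quiver and $I$ is a $B_0$-subbimodule of the span of the paths of length two. Let $\al^*$ be the arrow of $Q^{\op}$ opposite to $\al$, and regard the paths $\be^*\al^*$ as the basis dual to the paths $\al\be$. Put
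\[
\La=kQ^{\op}/(I^\perp),\qquad \La_0=B_0 .
\]
This is the Yoneda algebra of the right $B$-module $B_0$ \cite[Theorem 2.10.1]{BGS}, so $\La=(B^!)^{\op}$ in the notation of \cite{Ue}. By the definition of $\La$, for every $e\in B_0$ we have
\begin{equation}\label{e.can}
\sum_\al e\al^*\otimes\al=\sum_\al\al^*\otimes\al e,\qquad
\sum_{\al,\be}\be^*\al^*\otimes\al\be=0\qquad\text{in }\La\otimes_kB .
\end{equation}
The left and right Koszul complexes of $B$ are resolutions of $B_0$ \cite[Proposition 2.2.1, Theorem 2.6.1 and Section 2.8]{BGS}. Explicitly:
\begin{enumerate}[label=(K\arabic*),leftmargin=35pt]
\item\label{K1} The homology of $\bigoplus_{p,q}\Hom_{B_0}(\La_q,B_p)$ with respect to the differential $f\mapsto\sum_\al f(-\,\al^*)\al$ is $\Hom_{B_0}(\La_0,B_0)$.
\item\label{K2} The modules $D(\La_q)\otimes_{B_0}B$, with $D(\La_q)$ placed in degree $q$ and with the differential $c\otimes b\mapsto\sum_\al c\al^*\otimes\al b$, form a minimal graded projective resolution of the right module $B_0$.
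\end{enumerate}
If $\gldim B<\infty$, then \ref{K2} shows that $\La$ is finite-dimensional. Its simple modules are then the modules $e\La_0$, where $e$ is a vertex of $Q$.

\subsection{Maximal Cohen-Macaulay modules}
For a right noetherian $\NN$-graded algebra $A$, let $\CM(A)$ be the category of all $M\in\grmod A$ with $\Ext^i_A(M,A)=0$ for $i>0$. Its quotient by the maps that factor through a projective module is $\uCM(A)$, and we write $\uHom$ for morphisms in this quotient.

The stable category of a Frobenius category is triangulated, and an exact functor between Frobenius categories that preserves projective-injective objects induces a triangle functor. Bounded below complexes over $\inj\La$, with the degreewise split exact sequences, form a Frobenius category. Its projective-injective objects are the contractible complexes, and its stable category is $\K^+(\inj\La)$. See \cite[Sections I.2 and I.3]{Ha} for these facts.

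\section{BGG-type correspondence for dual numbers}

In this section $B$ is a right noetherian Koszul algebra with $\gldim B\le d$, and
\[
\La=(B^!)^{\op},\qquad A=B[x]/(x^2)\quad\text{with $x$ central of degree }1 .
\]
We view $B$-modules as $A$-modules killed by $x$. For $M\in\grmod A$, put
\[
H^0(M,x)=\{m\in M_0\mid mx=0\}/M_{-1}x .
\]

\begin{lem}\label{l.cm}
\begin{enumerate}
\item A module $M\in\grmod A$ lies in $\CM(A)$ if and only if it is projective over $B$. The category $\CM(A)$ is Frobenius, and its projective-injective objects are those of $\grproj A$.
\item For $M\in\CM(A)$, the map $g\mapsto g(1)$ induces an isomorphism $\uHom(B,M)\cong H^0(M,x)$.
\item $\uCM(A)=\thick(B)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Sending $g$ to the map $m\mapsto g(mx)+g(m)x$ gives a natural isomorphism $\Hom_B(M,B)(-1)\cong\Hom_A(M,A)$. As $A$ is free over $B$, we get $\Ext^i_A(M,A)\cong\Ext^i_B(M,B)(-1)$. If $M\ne0$, the right side is nonzero when $i$ is the projective dimension of $M$ over $B$, which is finite. This proves the first claim.

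The objects of $\grproj A$ are projective and injective in $\CM(A)$, and $\CM(A)$ is closed under syzygies. For $M\in\CM(A)$, the $A$-linear map $M\to(M\otimes_BA)(1)$, $m\mapsto mx\otimes1+m\otimes x$, is a split monomorphism over $B$ with target in $\grproj A$. This proves the second claim.

(2) Evaluation at $1$ identifies the maps $g:B\to M$ with the elements of $M_0$ killed by $x$. The exact sequence
\begin{equation}\label{e.per}
0\to B\xrightarrow{\ x\ }A(1)\to B(1)\to0
\end{equation}
lies in $\CM(A)$. So $g$ factors through a projective module if and only if it extends to $A(1)$, that is, if and only if $g(1)\in M_{-1}x$.

(3) By \eqref{e.per} and its shifts, $B(j)\cong B[j]$ in $\uCM(A)$, so $\thick(B)$ contains $\grproj B$. For every $M\in\grmod A$, the module $\Omega^dM$ lies in $\CM(A)$ by (1), and $\Omega^dM\cong M[-d]$ if $M\in\CM(A)$. It therefore suffices to show that the class
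\[
\mathcal X=\{M\in\grmod A\mid\Omega^dM\in\thick(B)\}
\]
is all of $\grmod A$. By the horseshoe lemma, if two terms of a short exact sequence lie in $\mathcal X$, then so does the third. Since $\mathcal X$ contains $\grproj B$ and $\gldim B<\infty$, it contains $\grmod B$. Finally, any $M\in\grmod A$ is an extension of $M/Mx$ by $Mx$, and both lie in $\grmod B$.
\end{proof}

\begin{dfn}
For $M\in\grmod A$, let $\Psi(M)^i=\Hom_{B_0}(\La,M_i)$, which is a $\La$-module via $(fa)(a')=f(aa')$. Define $\partial:\Psi(M)^i\to\Psi(M)^{i+1}$ by
\begin{equation}\label{e.diff}
(\partial f)(a)=\sum_\al f(a\al^*)\al+(-1)^if(a)x .
\end{equation}
\end{dfn}

The first identity in \eqref{e.can} shows that $\partial f$ is $B_0$-linear, and $\partial$ is clearly $\La$-linear. The second identity gives
\[
(\partial^2f)(a)=\sum_{\al,\be}f(a\be^*\al^*)\al\be+(-1)^i\sum_\al f(a\al^*)(x\al-\al x)-f(a)x^2=0 .
\]
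For $N\in\mod\La$, evaluation at $1\in\La$ gives the usual adjunction
\begin{equation}\label{e.adj}
\Hom_\La(N,\Psi(M)^i)\cong\Hom_{B_0}(N,M_i),
\end{equation}
and the differential induced on the right side is again \eqref{e.diff}, now with $a\in N$. Since $B_0$ is semisimple, \eqref{e.adj} shows that $\Psi(M)^i$ is injective. Thus $\Psi$ is a functor from $\grmod A$ to bounded below complexes over $\inj\La$. It takes short exact sequences to degreewise split ones.

\begin{lem}\label{l.values}
\begin{enumerate}
\item $\Psi(P)$ is contractible for $P\in\grproj A$.
\item $\Psi(A_0(j))\cong(D\La)[j]$ for all $j\in\ZZ$.
\item The chain map $\iota:\La_0\to\Psi(B)$ that corresponds under \eqref{e.adj} to the identity map $\La_0\to B_0$ is a quasi-isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We may assume that $P=A(j)$. The $B$-linear map $s(b+b'x)=b'$ satisfies $s(mx)+s(m)x=m$. Hence $f\mapsto(-1)^{i-1}s\circ f$, for $f\in\Psi(P)^i$, is a contracting homotopy.

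(2) The only nonzero term of this complex is $\Hom_{B_0}(\La,B_0)\cong D\La$, in degree $-j$.

(3) As $x$ kills $B$, the complex $\Psi(B)$ is the one in \ref{K1}, graded by $p$. The image of $\iota$ is $\Hom_{B_0}(\La_0,B_0)$.
\end{proof}

We can now prove Theorem \ref{i.bgg}.

\begin{thm}\label{t.bgg}
The functor $\Psi$ induces a triangle equivalence $\uCM(A)\to\D^b(\mod\La)$, with $\Psi(B)\cong\La_0$ and $\Psi(\Omega^dA_0(d))\cong D\La$.
\end{thm}

\begin{proof}
By Lemmas \ref{l.cm}(1) and \ref{l.values}(1), $\Psi$ induces a triangle functor $\uCM(A)\to\K^+(\inj\La)$. Its image lies in $\D^b(\mod\La)$, because $\uCM(A)=\thick(B)$ and $\Psi(B)$ is an injective resolution of $\La_0$.

For $M\in\CM(A)$, consider the maps
\[
\uHom(B,M)\xrightarrow{\ \Psi\ }\Hom_{\K(\mod\La)}(\Psi(B),\Psi(M))
\xrightarrow{\ \iota^*\ }\Hom_{\K(\mod\La)}(\La_0,\Psi(M))\cong H^0(M,x).
\]
The last isomorphism is \eqref{e.adj} for $N=\La_0$: every $\al^*$ kills $\La_0$, so $\Hom_\La(\La_0,\Psi(M))$ is $M$ with the differential $\pm x$. The map $\iota^*$ is bijective, since $\iota$ is a quasi-isomorphism and $\Psi(M)$ is a bounded below complex of injectives. The composite sends $g$ to the class of $g(1)$, so it is bijective by Lemma \ref{l.cm}(2). Hence the first map is bijective.

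By the five lemma, the objects $X$ such that $\Psi$ is bijective on $\uHom(X,M)$ for all $M$ form a thick subcategory of $\uCM(A)$. It contains $B$, so $\Psi$ is fully faithful by Lemma \ref{l.cm}(3). The essential image of $\Psi$ is therefore a triangulated subcategory. It contains every simple module $e\La_0\cong\Psi(eB)$, so it is all of $\D^b(\mod\La)$.

Finally, let $M\in\grmod A$ and apply $\Psi$ to an exact sequence $0\to\Omega M\to P\to M\to0$ with $P\in\grproj A$. This gives $\Psi(\Omega M)\cong\Psi(M)[-1]$ in $\K^+(\inj\La)$. Thus $\Psi(\Omega^dA_0(d))\cong\Psi(A_0(d))[-d]\cong D\La$ by Lemma \ref{l.values}(2).
\end{proof}

It is well known that the Koszul dual of a Koszul AS-regular algebra is self-injective; see \cite{Sm,MV} and \cite[Section 3]{Ue}. We include the usual argument, which in our setting is one more application of \eqref{e.adj}.

\begin{prop}\label{p.selfinj}
If $\Ext^q_{\GrMod B}(B_0,B(j))=0$ whenever $q+j\neq0$, then $\inj\La=\proj\La$.
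\end{prop}

\begin{proof}
By Lemma \ref{l.values}(3) and \eqref{e.adj}, $\Ext^*_\La(D\La,\La_0)$ is the cohomology of
\[
\bigoplus_{p,q}\Hom_{B_0}(D(\La_q),B_p),\qquad f\mapsto\sum_\al f(-\,\al^*)\al,
\]
graded by $p$. Graded by $q$, the same complex is obtained by applying $\Hom_B(-,B)$ to the resolution \ref{K2}, and its $(p,q)$-summand consists of maps of degree $p-q$. Therefore
\[
\Ext^p_\La(D\La,\La_0)\cong\bigoplus_q\Ext^q_{\GrMod B}(B_0,B(p-q))=0\qquad\text{for }p>0 .
\]
So $D\La$ is projective, that is, $\inj\La\subset\proj\La$. These two categories have the same finite number of indecomposable objects up to isomorphism, so they coincide.
\end{proof}

\section{Trivial extensions}

Let $S$ be an $\NN$-graded algebra and let $\sigma\in\GrAut(S)$. The bimodule $L=S_\sigma(-1)$ is $S(-1)$ with the right action twisted by $\sigma$. If $x\in L_1$ denotes the element $1\in S$, then the trivial extension of $S$ by $L$ is
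\[
S\ltimes L=S\oplus Sx,\qquad xs=\sigma(s)x\quad(s\in S),\qquad x^2=0 .
\]
The reduction in this section is taken from \cite{Ue}. We include the short proofs.

\begin{lem}\label{l.twist}
Let $B=S^{\sigma^{-1}}$ and $A=B[x]/(x^2)$.
\begin{enumerate}
\item $A$ is a Zhang twist of $S\ltimes L$.
\item If $S$ is right noetherian and Koszul with $\gldim S\le d$, then so is $B$. In this case there is a triangle equivalence $\uCM(S\ltimes L)\simeq\uCM(A)$ taking $\Omega^d(S\ltimes L)_0(d)$ to $\Omega^dA_0(d)$.
\item If $S$ is Koszul and AS-regular of dimension $d$, then $\Ext^q_{\GrMod B}(B_0,B(j))=0$ unless $(q,j)=(d,-d)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Extend $\sigma^{-1}$ to the automorphism of $S\ltimes L$ that fixes $x$. In the corresponding twist, the subspace $S$ is the subalgebra $B$, and we have $x*s=x\sigma^{-1}(s)=sx=s*x$ and $x*x=0$.

(2) The algebra $B$ is right noetherian by Section 2.1. The equivalence \eqref{e.zhang} preserves projective resolutions and the degrees of generators, so $B$ is Koszul with $\gldim B\le d$. By (1), \eqref{e.zhang} and \eqref{e.shift}, there is an equivalence $\grmod(S\ltimes L)\simeq\grmod A$ that takes $(S\ltimes L)(j)$ to $A(j)$ and $(S\ltimes L)_0(j)$ to $A_0(j)$ for all $j$. It therefore restricts to an exact equivalence $\CM(S\ltimes L)\simeq\CM(A)$, and it commutes with syzygies.

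(3) By \eqref{e.zhang} and \eqref{e.shift}, it suffices to prove this for $S$ in place of $B$. By AS-regularity, $\Ext^q_S(S_0,S)=0$ for $q\ne d$, and $\Ext^d_S(S_0,S)$ is killed by $S_{\ge1}$. The latter module is a quotient of $\Hom_S(P_d,S)$, where $P_d$ is the last term of the linear resolution of $S_0$. So it is generated in degree $-d$, and hence it is concentrated in degree $-d$.
\end{proof}

\section{Main results}

\subsection{Proof of Theorem \ref{i.main}}
Part (2) of the next theorem contains Theorem \ref{i.main}, together with the supplement on Serre functors stated in \cite[Section 5.1]{Ue}.

\begin{thm}\label{t.main}
Let $S$ be a right noetherian Koszul algebra with $\gldim S\le d$, and let $\sigma\in\GrAut(S)$. Put $L=S_\sigma(-1)$, $\La=((S^{\sigma^{-1}})^!)^{\op}$ and $T=\Omega^d(S\ltimes L)_0(d)$.
\begin{enumerate}
\item There is a triangle equivalence $\uCM(S\ltimes L)\to\D^b(\mod\La)$ sending $T$ to $D\La$. It carries $\thick(T)$ onto $\K^b(\inj\La)$.
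\item If $S$ is AS-regular of dimension $d$, then this equivalence carries $\thick(T)$ onto $\K^b(\proj\La)$, and $\thick(T)$ has a Serre functor and Auslander-Reiten triangles.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Compose the equivalences of Lemma \ref{l.twist}(2) and Theorem \ref{t.bgg}, and note that $\thick(D\La)=\K^b(\inj\La)$.

(2) Lemma \ref{l.twist}(3) and Proposition \ref{p.selfinj} give $\inj\La=\proj\La$, which proves the first claim. It follows that the Nakayama functor $\nu=-\otimes_\La D\La$ is an autoequivalence of $\K^b(\proj\La)$. The standard isomorphism $D\Hom(X,Y)\cong\Hom(Y,\nu X)$ shows that it is a Serre functor. A Hom-finite Krull-Schmidt triangulated category with a Serre functor has Auslander-Reiten triangles \cite[Theorem I.2.4]{RV}.
\end{proof}

\subsection{Proof of Theorem \ref{i.iso}}
We use a standard truncation argument to recognize the simple module inside the derived category.

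\begin{lem}\label{l.point}
Let $\La$ be a finite-dimensional algebra whose only simple module is $k$. If $X\in\D^b(\mod\La)$ satisfies $\End(X)=k$ and $\Hom(X,X[i])=0$ for all $i<0$, then $X$ is a shift of $k$.
\end{lem}

\begin{proof}
Let $a\le b$ be the lowest and highest degrees in which $X$ has nonzero cohomology. Choose a surjection $H^b(X)\to k$ and an injection $k\to H^a(X)$. Together with the truncation maps, they give a morphism
\[
X\to H^b(X)[-b]\to k[-b]\to H^a(X)[-b]\to X[a-b]
\]
which is nonzero on $H^b$. Hence $a=b$. The morphism is then a nonzero endomorphism of $X$, so it is invertible. As it factors through $k[-b]$, we get $X\cong k[-b]$.
\end{proof}

\begin{thm}\label{t.iso}
Let $S$ and $R$ be right noetherian connected graded Koszul algebras of finite global dimension, with graded automorphisms $\sigma$ and $\tau$. Then $\uCM(S\ltimes S_\sigma(-1))$ and $\uCM(R\ltimes R_\tau(-1))$ are triangle equivalent if and only if $S^{\sigma^{-1}}\cong R^{\tau^{-1}}$ as graded algebras. In that case $\GrMod S\simeq\GrMod R$.
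\end{thm}

\begin{proof}
Put $B=S^{\sigma^{-1}}$ and $B'=R^{\tau^{-1}}$, and let $\La$ and $\La'$ be their Yoneda algebras. If $B\cong B'$, then the stable categories are equivalent by Lemma \ref{l.twist}(2), and $\GrMod S\simeq\GrMod R$ by \eqref{e.zhang}.

Conversely, an equivalence of the stable categories gives a triangle equivalence $\D^b(\mod\La)\simeq\D^b(\mod\La')$ by Theorem \ref{t.main}(1). By Lemma \ref{l.point}, we may compose it with a shift so that it sends $k$ to $k$. It then induces an isomorphism of graded algebras $\Ext^*_\La(k,k)\cong\Ext^*_{\La'}(k,k)$. A Koszul algebra is the Yoneda algebra of its Yoneda algebra \cite[Theorem 2.10.2]{BGS}, so $B\cong B'$.
\end{proof}

\section{Examples}

The first example shows how the formula for $\Psi$ computes the images of modules.

\begin{ex}
Let $B=k[t]$, so that $A=k[t,x]/(x^2)$ and $\La=k[\xi]/(\xi^2)\cong D\La$. For $n\ge1$, consider the ideal $I_n=(t^n,x)$ of $A$, which also appears in \cite[Section 6]{Ue}. It is the syzygy of $k[t]/(t^n)$. Hence $\Psi(I_n)\cong\Psi(k[t]/(t^n))[-1]$ is the complex
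\[
\La\xrightarrow{\ \xi\ }\La\xrightarrow{\ \xi\ }\cdots\xrightarrow{\ \xi\ }\La
\]
with terms in degrees $1,\dots,n$. In particular, $\Omega k(1)=I_1(1)$ is sent to $\La$.
\end{ex}

The second example lies outside the scope of Theorem \ref{i.main}.

\begin{ex}
Let $Q$ be a finite acyclic quiver with at least one arrow, and grade $S=kQ$ by path length. Then $S$ is a finite-dimensional Koszul algebra of global dimension $1$. It is not AS-regular, since it has a simple projective module. Here $\La=kQ^{\op}/J^2$, where $J$ is the ideal generated by the arrows, and Theorem \ref{t.main}(1) gives
\[
\uCM(kQ[x]/(x^2))\simeq\D^b(\mod kQ^{\op}/J^2).
\]
Compare the Koszul duality for algebras with radical square zero in \cite{CY}.
\end{ex}

\end{document}
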